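\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}

\begin{document}

\title[Growth and primitive representations]{Growth and primitive
representations of finitely generated nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by a short counting argument that, over an arbitrary field, every
irreducible representation of a finitely generated nilpotent group can be
obtained by inducing a primitive one. For finitely generated fields of
characteristic zero this is a theorem of Tushev.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field, let $H$ be a subgroup of a group $G$ and let $T$ be a right
transversal to $H$ in $G$. A right $FG$-module $M$ is \emph{induced} from an
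$FH$-submodule $W$, in symbols $M=W\otimes_{FH}FG$, when
$M=\bigoplus_{t\in T}Wt$. If such a submodule exists, we say that $H$
\emph{controls} $M$. By transitivity of induction, $M$ is then controlled by
every subgroup containing $H$, and by every subgroup of $H$ which controls $W$.
If $M$ is irreducible then so is $W$, since a proper non-zero submodule of $W$
induces a proper non-zero submodule of $M$.

Finitely generated nilpotent groups are polycyclic, and we use three standard
properties of a polycyclic group $G$ (see \cite{Wehr09}). It satisfies the
maximal condition for subgroups. A subgroup $H$ has finite index exactly when
the Hirsch numbers $h(H)$ and $h(G)$ agree. Finally, by a theorem of P.~Hall,
the ring $FG$ is right Noetherian.

An $FG$-module is \emph{primitive} if no proper subgroup controls it. For
polycyclic $G$, it is \emph{semi-primitive} if no subgroup of infinite index
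controls it. The same words are applied to the corresponding representations.

Harper \cite{Harp77} showed that a finitely generated nilpotent group which is
not abelian-by-finite has primitive irreducible representations over any field
which is not locally finite. He treated semi-primitive representations of
polycyclic groups in \cite{Harp80}. In \cite[Theorem 1]{Tush22} Tushev proved
that irreducible representations of finitely generated nilpotent groups are
induced from primitive ones, provided that the field is finitely generated of
characteristic zero. He later obtained a result of this kind for torsion-free
minimax groups of class 2 \cite{Tush24}. The proof in \cite{Tush22} passes to
commutative group algebras in positive characteristic. It depends on Brookes's
theorems on calibrated modules and culling ideals \cite{Broo88}, on the
Artin--Rees property and on an analysis of minimal primes.

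Our main result (Theorem 1) is Tushev's theorem with no restriction on the
field, so it also answers \cite[Question 1]{Tush22} affirmatively. The proof
needs none of the tools just listed. Apart from the facts recalled above, it
quotes only the basic properties of uniform dimension. We do not address the
questions on minimax and polycyclic groups raised in \cite{Tush22}.

The method is as follows. As in \cite{Tush22}, the problem reduces to a
semi-primitive module $M$ and to controlling subgroups $L$ which contain a fixed
normal subgroup $K$ with $G/K\cong\Z^r$. Measured by uniform dimension over
$FK$, the module $M$ has polynomial growth of some degree $d<r$. Counting direct
summands shows that $|G:L|$ is at most a constant times the product of the
lengths of some $d$ vectors in any basis of the lattice $L/K$. For a reduced
basis, however, $|G:L|$ is comparable to the product of all $r$ lengths. Hence
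$L/K$ contains a non-zero vector of bounded length, and this suffices.

Several ingredients are familiar. The reduction to a free abelian quotient by a
commutator identity comes from \cite[Lemma 2, Proposition 1]{Tush22}. The
submodules of Section 3 are a variant of the critical and monoform modules of
\cite{GoRo73}. In Section 4 we use the classical count of standard monomials
(see \cite[Chap.~9]{CLO}). For crossed products of a division ring by $\Z^r$,
the description of the degree of growth by ranks of subgroups is due to Brookes
and Groves \cite{BrGr00}. The step which appears to be new is the comparison of
the constant in the growth estimate with Hermite's inequality (Proposition 1).

\section{Auxiliary results}

\begin{lemma}
Let $G$ be a finitely generated nilpotent group and let $\mathcal H$ be a family
of subgroups of $G$ whose indices are finite but unbounded. Then $G$ has a
normal subgroup $K$ such that:

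(i) $G/K$ is free abelian of positive rank;

(ii) for any finite set $X\subseteq G\setminus K$ there is $H\in\mathcal H$ with
$HK\cap X=\emptyset$.
\end{lemma}

\begin{proof}
Choose a normal subgroup $K$ maximal subject to the indices $|G:HK|$,
$H\in\mathcal H$, being unbounded. Factoring out $K$, we may assume that $K=1$.
Then $G$ is infinite, and for each central element $z\neq1$ the indices
$|G:H\langle z\rangle|$ are bounded. If $z^e\in H$ with $e\geq1$ then
$|H\langle z\rangle:H|\leq e$. Therefore:

\smallskip
$(*)$ \emph{if $z\neq1$ is central and $e\geq1$, then the members of
$\mathcal H$ containing $z^e$ have bounded index; in particular, $z^e$ does not
lie in all members of $\mathcal H$.}
\smallskip

Suppose that $G$ is not abelian. Being nilpotent, it has a central commutator
$z=[x,y]\neq1$. Let $b$ be an integer bounding the indices
$|G:H\langle z\rangle|$ and put $e=b!$. For every $H\in\mathcal H$ we have
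$x^e,y^e\in H\langle z\rangle$ and hence, as $z$ is central,
$z^{e^2}=[x^e,y^e]\in H$. This contradicts $(*)$.

Thus $G$ is abelian, and $(*)$ shows that it is torsion-free, which gives (i).
Assertion (ii) follows by applying $(*)$ with $e=1$ to each element of $X$.
\end{proof}

We write $\|q\|$ for the Euclidean length of a vector and $\det\Lambda$ for the
covolume of a lattice $\Lambda$. A subgroup of index $m$ in $\Z^r$ has covolume
$m$. The next lemma is a weak form of Hermite's inequality, with its usual
proof.

\begin{lemma}
Let $\Lambda$ be a lattice of rank $r\geq1$ in a Euclidean space. Then $\Lambda$
has a basis $f_1,\dots,f_r$ such that
$\|f_1\|\cdots\|f_r\|\leq2^{r^2}\det\Lambda$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. For $r>1$, let $f_1$ be a shortest non-zero vector of
$\Lambda$. The orthogonal projection of $\Lambda$ to $f_1^{\perp}$ is a lattice
of rank $r-1$ and covolume $\det\Lambda/\|f_1\|$. Choose its basis
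$f_2',\dots,f_r'$ by induction, and lift $f_j'$ to
$f_j=f_j'+\lambda_jf_1\in\Lambda$ with $|\lambda_j|\leq1/2$. Since
$\|f_1\|\leq\|f_j\|$, we get $\|f_j\|\leq2\|f_j'\|$. So the product of the
lengths of the basis vectors $f_1,\dots,f_r$ is at most
$2^{r-1}2^{(r-1)^2}\det\Lambda$.
\end{proof}

\section{Critical submodules of modules over Noetherian rings}

Let $R$ be a right Noetherian ring. The \emph{uniform dimension} $u(X)$ of a
finitely generated $R$-module $X$ is the largest number of non-zero submodules
of $X$ whose sum is direct. It is finite and additive on direct sums. If
$Y\leq X$ then $u(Y)\leq u(X)$, with equality when $Y$ is essential in $X$, that
is, when $Y$ has non-zero intersection with every non-zero submodule of $X$ (see
\cite[\S2.2]{McC}).

Let $M$ be an $R$-module. We call a non-zero finitely generated submodule $V$ of
$M$ \emph{$M$-critical} if every non-zero homomorphism from a submodule of $V$
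into $M$ is injective. Any submodule of $M$ isomorphic to $V$ is then
$M$-critical too. The point of the definition is that such submodules behave
like lines in a vector space.

\begin{lemma}
Let $R$ be a right Noetherian ring and let $M\neq0$ be an $R$-module. Then:

(i) $M$ has an $M$-critical submodule;

(ii) if $V$ is $M$-critical and $X\leq M$ is finitely generated, then $u(X+V)$
equals $u(X)+1$ when $X\cap V=0$, and equals $u(X)$ otherwise.
\end{lemma}

\begin{proof}
(i) Consider the pairs of right ideals $A\subsetneq B$ such that $B/A$ embeds in
$M$. A non-zero cyclic submodule of $M$ provides one. Choose a pair with $A$
maximal and let $V$ be the image of $B/A$. A non-zero homomorphism from a
submodule $B'/A$ into $M$, with kernel $A'/A$, embeds $B'/A'\neq0$ in $M$. Hence
$A'=A$, and $V$ is $M$-critical.

(ii) If $V$ contained a direct sum of two non-zero submodules, the projection
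onto one of them would be neither zero nor injective. So $u(V)=1$, which settles
the case $X\cap V=0$.

Now let $X\cap V\neq0$, and let $Y\leq X+V$ satisfy $X\cap Y=0$. Restrict the
projection $X\oplus Y\to Y$ to $V\cap(X\oplus Y)$. The restriction is
surjective because $Y\leq X+V$. It vanishes on $X\cap V\neq 0$, so it is zero.
Thus $Y=0$, and $X$ is essential in $X+V$.
\end{proof}

\section{Growth of modules over finitely generated nilpotent groups}

Throughout this section $F$ is a field, $G$ is a finitely generated nilpotent
group and $K$ is a normal subgroup with $G/K=\Z^r$, where $r\geq1$. We fix an
irreducible $FG$-module $M$ which is \emph{not controlled by $K$}. Uniform
dimension and $M$-critical submodules are taken over the Noetherian ring $FK$.

If $X$ is an $FK$-submodule of $M$ and $g\in G$, then $Xg$ is an $FK$-submodule
which depends only on the image $q$ of $g$ in $\Z^r$. We denote it by $X^q$ and
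call it a translate of $X$; thus $(X^p)^q=X^{p+q}$. Translation preserves sums,
intersections, finite generation and uniform dimension. It also preserves
$M$-critical submodules, because an $FK$-homomorphism $\varphi\colon Xg\to M$
gives the $FK$-homomorphism $x\mapsto\varphi(xg)g^{-1}$ from $X$ to $M$.

Using Lemma 3(i), fix an $M$-critical submodule $V$. Put
\[
X[n]=\sum_{\|q\|\leq n}X^q,\qquad \gamma(n)=u(V[n]).
\]

\begin{lemma}
Let $L\geq K$ be a subgroup of finite index $m$ in $G$ which controls $M$, and
let $f_1,\dots,f_r$ be a basis of $\Lambda=L/K$. Then there are a proper subset
$I$ of $\{1,\dots,r\}$ and a constant $C$, which may both depend on $L$ and on
the basis, such that for all large integers $n$
\begin{equation}\label{growth}
m\prod_{j\in I}\frac{n}{2r\|f_j\|}\ \leq\ \gamma(n)\ \leq\ Cn^{|I|}.
\end{equation}
\end{lemma}

\begin{proof}
Write $M=\bigoplus_{t\in T}W^t$, where $W$ is an irreducible $FL$-submodule and
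$T$ is a transversal to $\Lambda$ in $\Z^r$. The projections onto the summands
are $FK$-homomorphisms. One of them is non-zero, and hence injective, on $V$.
Translating the image of $V$, we obtain an $M$-critical submodule $U\leq W$. By
irreducibility, $W=\sum_{q\in\Lambda}U^q$ and
$M=\sum_{q\in\Z^r}U^q=\sum_{q\in\Z^r}V^q$. As $U$ and $V$ are finitely
generated, there is $c$ such that $U\leq V[c]$ and $V\leq U[c]$.

For $\alpha\in\Z^r$ put $U_\alpha=U^{\alpha_1f_1+\dots+\alpha_rf_r}\leq W$. Let
$\N=\{0,1,2,\dots\}$. Order $\N^r$ first by the degree
$\alpha_1+\dots+\alpha_r$ and then lexicographically, and put
\[
S=\Bigl\{\alpha\in\N^r\ \Big|\
U_\alpha\cap\sum_{\beta\in\N^r,\ \beta<\alpha}U_\beta=0\Bigr\}.
\]
Then $0\in S$ and the sum $\sum_{\alpha\in S}U_\alpha$ is direct. Since the
order is compatible with addition, translation shows that
\begin{equation}\label{stair}
\alpha+\delta\notin S\quad\text{for all }\alpha\in\N^r\setminus S
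\text{ and }\delta\in\N^r.
\end{equation}

For $J\subseteq\{1,\dots,r\}$ let $\N^J$ be the set of points of $\N^r$ whose
coordinates outside $J$ vanish. Choose a set $I$, possibly empty, of the largest
size $d$ such that $\N^I\subseteq S$. Suppose that $d=r$. Any finite subset of
$\Z^r$ can be translated into $\N^r=S$, so
$W=\bigoplus_{\alpha\in\Z^r}U_\alpha$. Then $M=\bigoplus_{q\in\Z^r}U^q$ and $K$
controls $M$, contrary to our assumption. Thus $I$ is a proper subset.

To prove the lower bound, consider the modules $(U_\alpha)^t$, where $t\in T$,
$\alpha\in\N^I$ and $\alpha_j\leq n/(2r\|f_j\|)$ for $j\in I$. Their sum is
direct, and their number is at least the left-hand side of \eqref{growth}. They
lie in $V[c+n/2+\max_{t\in T}\|t\|]$, which is contained in $V[n]$ for large
$n$.

To prove the upper bound, pick a point of $\N^J\setminus S$ for each $J$ with
$|J|>d$, and let $b$ be the largest coordinate of these points. By
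\eqref{stair}, a point of $S$ has at most $d$ coordinates which are $\geq b$.
So $S$ has $O(N^d)$ points of degree at most $N$. Let $Y_N$ be the sum of the
$U_\alpha$ over all $\alpha\in\N^r$ of degree at most $N$. Adding these modules
one at a time in increasing order, we see from Lemma 3(ii) that $u(Y_N)$ is the
number of points of $S$ of degree at most $N$. Hence $u(Y_N)=O(N^d)$.

There is an integer $k$ such that, for all $n\geq1$, each $q\in\Z^r$ with
$\|q\|\leq n+c$ has the form $t+\sum_j\alpha_jf_j$ with $t\in T$ and integers
$|\alpha_j|\leq kn$. Translation by $kn(f_1+\dots+f_r)$ therefore carries
$V[n]\leq U[n+c]$ into $\bigoplus_{t\in T}(Y_{2rkn})^t$. Consequently
$\gamma(n)\leq m\,u(Y_{2rkn})=O(n^d)$.
\end{proof}

\begin{proposition}
Let $G$, $K$ and $M$ be as above. Then there is a number $\rho$ such that, for
every subgroup $L\geq K$ of finite index which controls $M$, the lattice $L/K$
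contains a non-zero vector of length at most $\rho$.
\end{proposition}

\begin{proof}
First apply Lemma 4 to $G$ itself and the standard basis of $\Z^r$. This gives
an integer $d<r$ and a constant $C_0$ such that for all large $n$
\begin{equation}\label{base}
\Bigl(\frac{n}{2r}\Bigr)^d\leq\gamma(n)\leq C_0n^d.
\end{equation}
Put $\rho=2^{r^2}(2r)^dC_0$.

Now let $L$ be as in the statement and let $m=|G:L|$. Choose a basis
$f_1,\dots,f_r$ of $L/K$ by Lemma 2, and let $I$ be given by Lemma 4. The
estimates \eqref{growth} and \eqref{base} concern the same function $\gamma$, so
$|I|=d$. The lower bound in \eqref{growth} and the upper bound in \eqref{base}
now give $m\leq(2r)^dC_0\prod_{j\in I}\|f_j\|$. Therefore
\[
\prod_{j=1}^r\|f_j\|\ \leq\ 2^{r^2}m\ \leq\ \rho\prod_{j\in I}\|f_j\|,
\]
that is, $\prod_{j\notin I}\|f_j\|\leq\rho$. This product is not empty, and its
factors are at least $1$ because $0\neq f_j\in\Z^r$. So $\|f_j\|\leq\rho$ for
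any $j\notin I$.
\end{proof}

\section{Induction from primitive representations}

\begin{proposition}
Let $G$ be a finitely generated nilpotent group, let $F$ be a field and let $M$
be an irreducible semi-primitive $FG$-module. Then the subgroups which control
$M$ have bounded index in $G$.
\end{proposition}

\begin{proof}
These subgroups have finite index. If the indices are unbounded, let $K$ be the
normal subgroup which Lemma 1 provides for this family, and identify $G/K$ with
$\Z^r$. As $K$ has infinite index, it does not control $M$, so Proposition 1
gives a number $\rho$. Only finitely many vectors of $\Z^r$ have length at most
$\rho$. Hence, by Lemma 1(ii), there is a controlling subgroup $H$ such that
$HK/K$ contains none of them except $0$. But $HK$ has finite index and controls
$M$, which contradicts the choice of $\rho$.
\end{proof}

\begin{theorem}
Let $G$ be a finitely generated nilpotent group, let $F$ be an arbitrary field
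and let $M$ be an irreducible $FG$-module. Then $M=P\otimes_{FL}FG$ for some
subgroup $L\leq G$ and some primitive irreducible $FL$-submodule $P$ of $M$. In
particular, any $0\neq a\in P$ satisfies $aFL=P$ and $aFG=aFL\otimes_{FL}FG$.
\end{theorem}

\begin{proof}
Among the subgroups controlling $M$ choose one, $H$, with the least Hirsch
number, and write $M=W\otimes_{FH}FG$. The $FH$-module $W$ is irreducible. It is
also semi-primitive, because any subgroup of $H$ which controls $W$ controls
$M$. By Proposition 2, among the subgroups of $H$ controlling $W$ there is one,
$L$, of the largest index. Write $W=P\otimes_{FL}FH$. Then $M=P\otimes_{FL}FG$,
and $P$ is irreducible. A proper subgroup of $L$ controlling $P$ would control
$W$ and have larger index than $L$. Hence $P$ is primitive. The last assertion
follows from the irreducibility of $P$ and $M$.
\end{proof}

\end{document}
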